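\documentclass[oneside,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bo}{\partial\Omega}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Generic non-vanishing constraints in hybrid imaging]{A short proof of the genericity of non-vanishing constraints in hybrid imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alberti and Capdeboscq proved that if a rank $n$ constraint on the solutions of an elliptic equation in dimension $d$ can be met at each point of a compact set separately, then it is met at all points by an open and dense set of families of $[(d+n)/\alpha]$ solutions, where $\alpha$ is a H\"older exponent. We give a short and self-contained proof. The iterated Whitney projections are replaced by a localisation in both position and direction, in the manner of Ma\~n\'e, after which the bad perturbations are the values of one explicit quotient. The same argument shows that $n+[d/\alpha]$ solutions are enough, and that this many random boundary values are admissible with probability one.
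\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^{d}$, $d\ge2$, be a smooth bounded domain. We study the real solutions of
\begin{equation}
Lu:=-\dv(a\nabla u+bu)+c\cdot\nabla u+qu=0\quad\text{in }\Omega,\label{eq:PDE}
\end{equation}
where the matrix $a$ is uniformly elliptic. The regularity of the real coefficients is described by an integer $\ell\ge0$ and an exponent $\alpha\in(0,1)$. If $\ell\ge1$, then $a$ and $b$ are of class $C^{\ell-1,\alpha}(\overline{\Omega})$, and $c$ and $q$ of class $W^{\ell-1,\infty}(\Omega)$. If $\ell=0$, the coefficients are only bounded, and $\alpha$ is a De Giorgi--Nash--Moser exponent. In both cases, interior regularity theory \cite{GT} gives
\begin{equation}
\|u\|_{C^{\ell,\alpha}(K)}\le C(L,K)\|u\|_{H^{1}(\Omega)}\label{eq:interior}
\end{equation}
for all $H^{1}$ solutions $u$ and all smooth compact sets $K\subseteq\Omega$.

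In hybrid imaging, the coefficients of $L$ are recovered from internal data involving a few solutions $u_{1},\dots,u_{N}$. The reconstruction formulae usually require some quantity not to vanish \cite{AC-book}. The model requirement is that $\nabla u_{1}(x),\dots,\nabla u_{N}(x)$ span $\R^{d}$ at every point $x$ of the region to be imaged. For the conductivity equation in the plane, two boundary values chosen in advance achieve this \cite{AN}, but there is no such universal choice in dimension three \cite{Cap}. Suitable solutions, depending on the coefficients, can be obtained from complex geometrical optics or from the Runge approximation property \cite{Lax,BU}. The latter works near one point at a time, and by itself gives no explicit bound on $N$.

Alberti and Capdeboscq \cite{AC} showed how to pass from such pointwise information to an open and dense set of admissible families, with an explicit $N$. Their proof follows the projection method of Whitney \cite{Whitney}, in the form used by Greene and Wu \cite{GW}. They first enlarge a given family until it satisfies the constraint everywhere. They then show that almost every projection removing one solution preserves the constraint, by estimating the Hausdorff measure of a cone and slicing it. Finally, they iterate this reduction until the original number of solutions is reached. The same scheme was used by Capdeboscq and Dai \cite{CD} for piecewise regular coefficients, and a related argument was found independently by Ceki\'c, Lin and R\"uland \cite{CLR} for a nonlocal problem. Random boundary values were studied by Alberti \cite{Alberti}, who obtained quantitative lower bounds with high probability, using more solutions.

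In this note we prove the theorem of \cite{AC} directly. A failure of the constraint is witnessed by a point $x$ and a direction $v$. Near a fixed pair $(x,v)$, a \emph{single} solution $w$ rules out all failures, whereas $n$ solutions are needed to treat all directions at once. We may therefore divide by the scalar quantity attached to $w$, and the weights $t\in\R^{N}$ for which $(u_{i}-t_{i}w)_{i}$ fails are exactly the values of the resulting quotient. Counting boxes shows that they form a null set. No enlarged family, reduction lemma, Hausdorff measure or slicing is needed, and the iteration is replaced by the fact that a finite intersection of open and dense sets is open and dense.

The ingredients are classical. Localising to sets where one linear functional is bounded below, and then making a rank-one perturbation, is the scheme behind Ma\~n\'e's projection theorem \cite{Mane} (see also \cite{Robinson}). The perturbation $u_{i}-t_{i}w$ is the one used in \cite{GW,AC}. Working with unit directions is standard for immersions, see e.g.\ \cite[Proposition~4.3]{WX}. Similar box counts underlie Bulinskaya's lemma \cite{AW} and the embedding theorems of \cite{SYC}. Our contribution is to combine these ideas in the present setting.

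Section~\ref{sec:MR} contains the statements. The main theorem is proved in section~\ref{sec:proof}, and section~\ref{sec:random} deals with random boundary values.

\section{Main results}\label{sec:MR}

The setting is that of \cite{AC}. Fix a smooth compact set $K\subseteq\overline{\Omega}$, an integer $n\ge1$ and a bounded linear operator
\[
\zeta\colon C^{\ell,\alpha}(K)\to C^{0,\alpha}(K)^{n}.
\]
We write $\HH(K)$ for the space of solutions of \eqref{eq:PDE} lying in $C^{\ell,\alpha}(K)\cap H^{1}(\Omega)$, normed by the sum of the two norms, and $[s]$ for the integer part of $s$.

\begin{example}\label{exa}
The choices $\zeta(u)=u$ (with $\ell=0$, $n=1$), $\zeta(u)=\nabla u$ (with $\ell=1$, $n=d$) and $\zeta(u)=(u,\nabla u)$ (with $\ell=1$, $n=d+1$) correspond to nodal points, the Jacobian and the augmented Jacobian, respectively.
\end{example}

\begin{defn}
A point $x\in K$ belongs to the \emph{candidate set} $\CC(K)$ if the vectors $\zeta(w)(x)$, $w\in\HH(K)$, span $\R^{n}$. A family $u=(u_{1},\dots,u_{N})\in\HH(K)^{N}$ belongs to the \emph{admissible set} $\E_{N}(K)$ if
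\[
\operatorname{span}\{\zeta(u_{1})(x),\dots,\zeta(u_{N})(x)\}=\R^{n}\qquad\text{for every }x\in K.
\]
\end{defn}

These are the sets defined through determinants in \cite{AC}, because vectors span $\R^{n}$ precisely when $n$ of them have a non-zero determinant.

\begin{thm}\label{thm:main}
If $\CC(K)=K$ and $N\ge n+[d/\alpha]$, then $\E_{N}(K)$ is open and dense in $\HH(K)^{N}$.
\end{thm}

\begin{rem}
The main theorem of \cite{AC} is the case $N=[(d+n)/\alpha]$, which is covered since $(d+n)/\alpha\ge n+d/\alpha$. The new count can be strictly smaller: for the Jacobian with $d=3$ and $\alpha=1/2$, it is $9$ instead of $12$. It equals $d+n$ as soon as $\alpha>d/(d+1)$.
\end{rem}

\begin{rem}
The hypothesis $\CC(K)=K$ is the same as in \cite{AC}, and it is necessary for $\E_{N}(K)$ to be non-empty. For the maps of Example~\ref{exa}, it is derived from the Runge approximation in \cite[Section~3]{AC} when $a$ is symmetric and, for $d\ge3$, Lipschitz. That verification plays no part in the proof of the theorem.
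\end{rem}

As in \cite{AC}, the theorem transfers to boundary values.

\begin{cor}\label{cor:bv}
Under the hypotheses of Theorem~\ref{thm:main}, assume that $K\subseteq\Omega$ and that each $g\in H^{1/2}(\bo)$ is the trace of exactly one solution $u^{g}\in H^{1}(\Omega)$ of \eqref{eq:PDE}. Then
\[
\mathcal{G}=\bigl\{(g_{1},\dots,g_{N})\in H^{1/2}(\bo)^{N}:(u^{g_{1}},\dots,u^{g_{N}})\in\E_{N}(K)\bigr\}
\]
is open and dense in $H^{1/2}(\bo)^{N}$.
\end{cor}

\begin{proof}
By \eqref{eq:interior}, $\HH(K)$ is the closed subspace of $H^{1}(\Omega)$ formed by the solutions, with an equivalent norm. The trace is a bounded bijection from this space onto $H^{1/2}(\bo)$. Hence its inverse $g\mapsto u^{g}$ is an isomorphism, and Theorem~\ref{thm:main} applies.
\end{proof}

It was asked in \cite{AC} whether a random choice of boundary values is admissible with probability one. Our proof gives a positive answer with little extra work.

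\begin{prop}\label{prop:random}
In the setting of Corollary~\ref{cor:bv}, let $(e_{k})_{k}$ be an orthonormal basis of $H^{1/2}(\bo)$. Let $(g_{1},\dots,g_{N})$ be a random element of $H^{1/2}(\bo)^{N}$ whose coefficients $\langle g_{i},e_{k}\rangle$ are independent, each with a density. Then $(g_{1},\dots,g_{N})\in\mathcal{G}$ almost surely.
\end{prop}

For instance, the $g_{i}$ may be independent samples of any non-degenerate Gaussian measure on $H^{1/2}(\bo)$, with $(e_{k})_{k}$ an eigenbasis of its covariance. Choosing this measure requires no knowledge of $L$.

\subsection*{Future perspectives}

The results above are qualitative. It would be useful to have lower bounds for the constraint, uniform over a class of coefficients as in \cite{Alberti}, with only $n+[d/\alpha]$ random solutions. We also do not know whether the dependence of $N$ on $\alpha$ is needed for the maps of Example~\ref{exa}.

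\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $S^{n-1}$ be the unit sphere of $\R^{n}$ and $X=K\times S^{n-1}$. For $w\in\HH(K)$, define
\[
\hat{w}\colon X\to\R,\qquad\hat{w}(x,v)=\zeta(w)(x)\cdot v.
\]
This function is bounded, $\alpha$-H\"older in $x$ and Lipschitz in $v$, and it depends linearly on $w$. For $u\in\HH(K)^{N}$, put $\hat{u}=(\hat{u}_{1},\dots,\hat{u}_{N})$. Vectors span $\R^{n}$ exactly when no unit vector is orthogonal to all of them, and so
\begin{equation}
u\in\E_{N}(K)\iff\hat{u}\colon X\to\R^{N}\text{ has no zero}.\label{eq:zero}
\end{equation}
We localise this condition by setting, for $w\in\HH(K)$,
\[
X_{w}=\{p\in X:\hat{w}(p)\ge1\},\qquad\A_{w}=\{u\in\HH(K)^{N}:\hat{u}\text{ has no zero in }X_{w}\}.
\]

\begin{lem}\label{lem}
Let $N\ge n+[d/\alpha]$, $w\in\HH(K)$ and $u\in\HH(K)^{N}$. For almost every $t\in\R^{N}$, the family $u-tw:=(u_{1}-t_{1}w,\dots,u_{N}-t_{N}w)$ belongs to $\A_{w}$.
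\end{lem}

\begin{proof}
The map $\hat{u}-t\hat{w}$ has a zero in $X_{w}$ if and only if $t$ is a value of
\[
f=\hat{u}/\hat{w}\colon X_{w}\to\R^{N}.
\]
Since $\hat{w}\ge1$ on $X_{w}$, for $p=(x,v)$ and $p'=(x',v')$ in $X_{w}$ we have
\[
|f(p)-f(p')|\le|\hat{u}(p)-\hat{u}(p')|+|\hat{u}(p')|\,|\hat{w}(p)-\hat{w}(p')|\le C\bigl(|x-x'|^{\alpha}+|v-v'|\bigr).
\]
Given $\varepsilon\in(0,1)$, cover $K$ by $O(\varepsilon^{-d/\alpha})$ sets of diameter at most $\varepsilon^{1/\alpha}$, and $S^{n-1}$ by $O(\varepsilon^{-(n-1)})$ sets of diameter at most $\varepsilon$. The part of $X_{w}$ in each product of two such sets is mapped by $f$ into a ball of radius $2C\varepsilon$. Thus $f(X_{w})$ has Lebesgue measure $O(\varepsilon^{N-d/\alpha-(n-1)})$. The exponent is at least $[d/\alpha]+1-d/\alpha>0$, so $f(X_{w})$ is a null set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: $\E_{N}(K)$ is a finite intersection of sets $\A_{w}$.} Take $p=(x,v)\in X$. As $x\in\CC(K)$, some $w\in\HH(K)$ satisfies $\hat{w}(p)\ne0$, and after rescaling $\hat{w}(p)=2$. The open sets $\{\hat{w}>1\}$ therefore cover the compact set $X$, so that $X=X_{w_{1}}\cup\dots\cup X_{w_{m}}$ for some $w_{1},\dots,w_{m}\in\HH(K)$. By \eqref{eq:zero},
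\begin{equation}
\E_{N}(K)=\A_{w_{1}}\cap\dots\cap\A_{w_{m}}.\label{eq:cap}
\end{equation}

\emph{Step 2: each $\A_{w}$ is open and dense.} If $u\in\A_{w}$, then $|\hat{u}|$ has a positive lower bound on the compact set $X_{w}$. Since $\zeta$ is bounded, $u\mapsto\hat{u}$ is continuous from $\HH(K)^{N}$ to $C(X;\R^{N})$, and so $\A_{w}$ is open. For any $u\in\HH(K)^{N}$, Lemma~\ref{lem} provides arbitrarily small $t$ with $u-tw\in\A_{w}$, and so $\A_{w}$ is dense.

By \eqref{eq:cap}, $\E_{N}(K)$ is a finite intersection of open and dense sets, and is therefore open and dense.
\end{proof}

\section{Proof of Proposition~\ref{prop:random}}\label{sec:random}

For $p=(x,v)\in X$, the linear functional $g\mapsto\zeta(u^{g})(x)\cdot v$ on $H^{1/2}(\bo)$ is continuous, and it is non-zero because $x\in\CC(K)$. It cannot vanish at every $e_{k}$. Hence the solutions $w_{j}$ in Step~1 may all be taken of the form $w=\mu u^{e_{k}}$ with $\mu\ne0$. By \eqref{eq:cap}, it is enough to show that $u=(u^{g_{1}},\dots,u^{g_{N}})$ lies in $\A_{w}$ almost surely for each such $w$.

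Write $u=u'-tw$, where
\[
t_{i}=-\mu^{-1}\langle g_{i},e_{k}\rangle,\qquad u'_{i}=u^{g_{i}-\langle g_{i},e_{k}\rangle e_{k}},\qquad i=1,\dots,N.
\]
The random vector $t$ has a density on $\R^{N}$. It is independent of $u'$, which is a function of the remaining coefficients. The set of pairs $(u',t)$ with $u'-tw\notin\A_{w}$ is closed, and by Lemma~\ref{lem} its section at each fixed $u'$ is Lebesgue null. By Fubini's theorem, it has probability zero.\qed

\begin{thebibliography}{99}

\bibitem{Alberti} G.~S. Alberti. Non-zero constraints in elliptic PDE with random boundary values and applications to hybrid inverse problems. \emph{Inverse Problems}, 38, 2022. arXiv:2205.00994.

\bibitem{AC-book} G.~S. Alberti and Y.~Capdeboscq. \emph{Lectures on elliptic methods for hybrid inverse problems}. Cours Sp\'ecialis\'es 25. Soci\'et\'e Math\'ematique de France, 2018.

\bibitem{AC} G.~S. Alberti and Y.~Capdeboscq. Combining the Runge approximation and the Whitney embedding theorem in hybrid imaging. \emph{Int. Math. Res. Not. IMRN}, 2022. arXiv:1904.02081.

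\bibitem{AN} G.~Alessandrini and V.~Nesi. Univalent $\sigma$-harmonic mappings. \emph{Arch. Ration. Mech. Anal.}, 158:155--171, 2001.

\bibitem{AW} J.-M. Aza\"is and M.~Wschebor. \emph{Level sets and extrema of random processes and fields}. Wiley, 2009.

\bibitem{BU} G.~Bal and G.~Uhlmann. Reconstruction of coefficients in scalar second-order elliptic equations from knowledge of their solutions. \emph{Comm. Pure Appl. Math.}, 66:1629--1652, 2013.

\bibitem{Cap} Y.~Capdeboscq. On a counter-example to quantitative Jacobian bounds. \emph{J. \'Ec. polytech. Math.}, 2:171--178, 2015.

\bibitem{CD} Y.~Capdeboscq and T.~Dai. Positive Jacobian constraints for elliptic boundary value problems with piecewise-regular coefficients arising from multi-wave inverse problems. arXiv:2301.01574, 2023.

\bibitem{CLR} M.~Ceki\'c, Y.-H. Lin and A.~R\"uland. The Calder\'on problem for the fractional Schr\"odinger equation with drift. \emph{Calc. Var. Partial Differential Equations}, 59, 2020. arXiv:1810.04211.

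\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic partial differential equations of second order}. Springer, 2001.

\bibitem{GW} R.~E. Greene and H.~Wu. Embedding of open Riemannian manifolds by harmonic functions. \emph{Ann. Inst. Fourier (Grenoble)}, 25:215--235, 1975.

\bibitem{Lax} P.~D. Lax. A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations. \emph{Comm. Pure Appl. Math.}, 9:747--766, 1956.

\bibitem{Mane} R.~Ma\~n\'e. On the dimension of the compact invariant sets of certain non-linear maps. In \emph{Dynamical systems and turbulence, Warwick 1980}, Lecture Notes in Math. 898, pages 230--242. Springer, 1981.

\bibitem{Robinson} J.~C. Robinson. \emph{Dimensions, embeddings, and attractors}. Cambridge University Press, 2011.

\bibitem{SYC} T.~Sauer, J.~A. Yorke and M.~Casdagli. Embedology. \emph{J. Statist. Phys.}, 65:579--616, 1991.

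\bibitem{Whitney} H.~Whitney. Differentiable manifolds. \emph{Ann. of Math. (2)}, 37:645--680, 1936.

\bibitem{WX} E.~L. Wyman and Y.~Xi. Can you hear your location on a manifold? arXiv:2304.04659, 2023.

\end{thebibliography}

\end{document}
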